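\documentclass[11pt]{article}
\title{The $cb$-Distance between Separable $C^*$-algebras and the Amir--Cambern Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\overline{\mathbb{N}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\mathcal{O}_2}

\begin{document}
\maketitle
\begin{abstract}
Ricard and Roydor proved that a separable nuclear $C^*$-algebra is isomorphic to every $C^*$-algebra sufficiently close to it in the completely bounded Banach--Mazur distance. We show that this fails for separable exact $C^*$-algebras. In fact, every number in $[1,\sqrt2]$ is the distance from one fixed separable exact $C^*$-algebra to another such algebra. We also obtain two separable exact $C^*$-algebras at distance $1$ which are not isometric, even as Banach spaces.
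\end{abstract}

\section{Introduction}
This paper is about the extent to which a separable $C^*$-algebra is determined by approximate knowledge of its matrix norms. We begin with the relevant definition and with what is known.

The $cb$-distance between two operator spaces $X$ and $Y$ is
\begin{equation*}
d_{cb}(X,Y)=\inf\{\V T\V_{cb}\V T^{-1}\V_{cb}\ :\ T:X\rightarrow Y\textrm{ is a complete isomorphism}\}.
\end{equation*}
For commutative $C^*$-algebras this is the usual Banach--Mazur distance. A theorem of Amir \cite{Amir} and Cambern \cite{Cambern} says that two such algebras at distance less than $2$ are isomorphic. The noncommutative Amir--Cambern problem asks for which $C^*$-algebras $A$ there is an $\epsilon>0$ such that, for every $C^*$-algebra $B$,
\begin{equation}\label{eq:stable}
d_{cb}(A,B)<1+\epsilon\quad\Longrightarrow\quad A\cong B.
\end{equation}

Ricard and Roydor \cite[Theorem A]{RR} proved (\ref{eq:stable}) for von Neumann algebras, with $\epsilon=4\cdot10^{-6}$. They also proved it for separable nuclear $C^*$-algebras, with $\epsilon=3\cdot 10^{-19}$, using the perturbation theorem of \cite{CSSWW}. In the other direction, they used the algebras of Choi and Christensen \cite{CC} to find non-isomorphic $C^*$-algebras at distance $1$. Those examples are non-separable. This leaves open whether (\ref{eq:stable}) holds for all separable $C^*$-algebras, and we are not aware of a later answer. For the Kadison--Kastler distance, close separable $C^*$-algebras which are not unitarily conjugate were recently constructed in \cite{OpenAI}. A statement of that kind gives neither a linear isomorphism between the algebras nor a lower bound for $d_{cb}$.

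We show that the answer is no, and that the distance has no gap above $1$ at all. We construct separable, unital, exact $C^*$-algebras $A_z$, $0\leq z<1$, such that
\begin{equation*}
\{d_{cb}(A_0,A_z):0\leq z<1\}\supset[1,\sqrt2].
\end{equation*}
So every neighborhood of $A_0$ contains continuum many isomorphism classes, and nuclearity cannot be weakened to exactness in \cite[Theorem A]{RR}.

The lower bound for $d_{cb}$ comes from an idea of Eckhardt. In \cite[Lemma 2.6]{Eckhardt} he showed that an almost completely isometric completely positive map from $M_n$ into a direct sum is almost completely isometric into one of the summands, with constants independent of $n$. His proof applies Wittstock's factorization theorem and shows that the two isometries in the factorization concentrate on one summand. This allowed him to detect a distance invariant, $\mathcal{OL}_\infty$, in a single representation. We prove a localization result of the same kind for complete isomorphisms between arbitrary unital $C^*$-algebras, in the whole range of distortions below $\sqrt2$. Our algebras are fields over a convergent sequence, and localization lets us compare them one fibre at a time.

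The path $(A_z)$ is built from the representations of free groups found by Pytlik and Szwarc \cite{PS}. Their uniform continuity was used by Burger, Ozawa and Thom \cite{BOT} in the study of Ulam stability. Algebras of convergent sequences have served as test cases in perturbation theory since Johnson \cite{Johnson82}. The fibres are told apart by an estimate of Haagerup and Pisier \cite{HP}, which Pisier \cite{Pisier07} also used to detect non-nuclearity by means of derivations.

Section 2 collects the lemmas, including the localization result. The algebras $A_z$ are defined in Section 3, where we check that they vary continuously. Section 4 contains the lower bound, the main theorem (Theorem \ref{thm:main}) and its consequences. We close with some questions.

\section{Technical lemmas}
Throughout, $\otimes$ is the minimal tensor product and representations of unital algebras are unital. For a linear map $T$ we put $T^{(k)}=id_{M_k}\otimes T$. We use Wittstock's theorems \cite[Theorems 8.2 and 8.4]{Paulsen} in the following form. A completely bounded map into $B(K)$ extends to any larger operator space with the same $cb$-norm. A complete contraction from a unital $C^*$-algebra into $B(K_2,K_1)$ has the form $V_1^*\pi(\cdot)V_2$, where $\pi$ is a representation and $V_i$ is an isometry defined on $K_i$.

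The first lemma is \cite[Proposition 2.4]{RR}, applied to the maps $S^{(k)}$.

\begin{lemma}\label{lem:RR}
Let $S:A\rightarrow B$ be a complete isomorphism of unital $C^*$-algebras with $\V S\V_{cb}\leq1$ and $\V S^{-1}\V_{cb}\leq\lambda<\sqrt2$. For every $k$ and every unitary $u\in M_k\otimes A$, the element $S^{(k)}(u)$ is invertible and
\begin{equation*}
S^{(k)}(u)^*S^{(k)}(u)\geq 2\lambda^{-2}-1.
\end{equation*}
\end{lemma}

We next show that one summand dominates in a factorization of such a map. The proof uses the standard description of complementary definite subspaces of an indefinite inner product space as graphs, and we include the details.

\begin{lemma}\label{lem:split}
Let $A$ be a unital $C^*$-algebra, $K\neq\{0\}$ a Hilbert space and $0<\gamma<1$. Let $R:A\rightarrow B(K)$ be a complete contraction such that $R(1)$ is invertible and $R^{(k)}(u)^*R^{(k)}(u)\geq1-\gamma^2$ for all $k$ and all unitaries $u\in M_k\otimes A$. Then there are a representation $(\rho,H_0)$ of $A$, invertible operators $W_0:K\rightarrow H_0$ and $U_0:H_0\rightarrow K$, and a positive invertible $\Delta\in\rho(A)'$ with the following property. If $R_1=R-U_0\rho(\cdot)W_0$, then for all contractions $x\in A$ and unit vectors $\xi,\eta\in K$,
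\begin{enumerate}
\item[\textup{(i)}] $|\la R_1(x)\xi,\eta\ra|\leq\gamma\V W_0\xi\V\,\V U_0^*\eta\V,$
\item[\textup{(ii)}] $|\la R_1(x)\xi,\eta\ra|\leq1-\V\Delta^{-1}W_0\xi\V\,\V\Delta U_0^*\eta\V.$
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R=V_1^*\pi(\cdot)V_2$ with $V_1,V_2$ isometries, and set
\begin{equation*}
\Phi(x)=(1-V_1V_1^*)\pi(x)V_2.
\end{equation*}
If $u\in M_k\otimes A$ is unitary, then
\begin{equation*}
\Phi^{(k)}(u)^*\Phi^{(k)}(u)=1-R^{(k)}(u)^*R^{(k)}(u)\leq\gamma^2.
\end{equation*}
By the Russo--Dye theorem, $\V\Phi\V_{cb}\leq\gamma$. So we can factor a second time, as $\Phi=\gamma X_1^*\pi'(\cdot)X_2$ with $X_1,X_2$ isometries.

Define $W\xi=(V_2\xi,\sqrt\gamma X_2\xi)$ for $\xi\in K$. Let $H$ be the closed linear span of $(\pi\oplus\pi')(A)WK$, and let $\widetilde\rho$ be the restriction of $\pi\oplus\pi'$ to $H$. For $\zeta=(\zeta',\zeta'')\in H$ put $V\zeta=V_1^*\zeta'$. Then $R=V\widetilde\rho(\cdot)W$. The two formulas for $\Phi$ give $(1-V_1V_1^*)\zeta'=\sqrt\gamma X_1^*\zeta''$ for all $\zeta\in H$. Hence
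\begin{equation}\label{eq:cones}
\V\zeta''\V^2=\gamma\V\zeta'\V^2\ \textrm{ on }WK,\qquad \V\zeta'\V^2\leq\gamma\V\zeta''\V^2\ \textrm{ on }\ker V.
\end{equation}
Since $VW=R(1)$ is invertible, $WK$ and $\ker V$ are closed complementary subspaces of $H$.

Define $h\in B(H)$ by $\la h\zeta,\zeta\ra=\V\zeta'\V^2$, and let $J=2h-1$. Then $0\leq h\leq1$ and $h\in\widetilde\rho(A)'$. We claim that $J$ is invertible. Let $\kappa=(1-\gamma)/(1+\gamma)$, and write $\zeta=\alpha+\beta$ with $\alpha\in WK$ and $\beta\in\ker V$. By (\ref{eq:cones}),
\begin{equation*}
\mathrm{Re}\la J\zeta,\alpha-\beta\ra=\la J\alpha,\alpha\ra-\la J\beta,\beta\ra\geq\kappa(\V\alpha\V^2+\V\beta\V^2)\geq\kappa\V\zeta\V\,\V\alpha-\beta\V.
\end{equation*}
Thus $\V J\zeta\V\geq\kappa\V\zeta\V$, and the claim follows because $J$ is self-adjoint.

Let $E_0$ and $E_1$ be the spectral projections of $J$ for the positive and negative half-lines, and let $H_i=E_iH$. For $\zeta\in H$, put $t=\la\min(h,1-h)\zeta,\zeta\ra\geq0$. Then
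\begin{equation*}
\V E_0|J|^{1/2}\zeta\V^2=\V\zeta'\V^2-t,\qquad \V E_1|J|^{1/2}\zeta\V^2=\V\zeta''\V^2-t.
\end{equation*}
So by (\ref{eq:cones}), the closed complementary subspaces $\mathcal P=|J|^{1/2}WK$ and $\mathcal N=|J|^{1/2}\ker V$ satisfy
\begin{equation}\label{eq:graphs}
\V E_1\alpha\V^2\leq\gamma\V E_0\alpha\V^2\ \ (\alpha\in\mathcal P),\qquad \V E_0\beta\V^2\leq\gamma\V E_1\beta\V^2\ \ (\beta\in\mathcal N).
\end{equation}
In particular $E_0$ is bounded below on $\mathcal P$. It also maps $\mathcal P$ onto $H_0$. Indeed, suppose $\zeta\in H_0$ is orthogonal to $E_0\mathcal P$, and write $\zeta=\alpha+\beta$ with $\alpha\in\mathcal P$, $\beta\in\mathcal N$. Then $E_0\beta=\zeta-E_0\alpha$ and $E_1\beta=-E_1\alpha$, so
\begin{equation*}
\V\zeta\V^2+\V E_0\alpha\V^2=\V E_0\beta\V^2\leq\gamma\V E_1\alpha\V^2\leq\gamma^2\V E_0\alpha\V^2,
\end{equation*}
which forces $\zeta=0$. By symmetry, $E_1$ maps $\mathcal N$ bijectively onto $H_1$. Hence $\mathcal N=\{\zeta-G\zeta:\zeta\in H_1\}$ for an operator $G:H_1\rightarrow H_0$ with $\V G\V\leq\sqrt\gamma$.

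For $i=0,1$ set
\begin{equation*}
W_i=E_i|J|^{1/2}W,\qquad U_i=V|J|^{-1/2}|_{H_i},
\end{equation*}
and let $\rho$ be the restriction of $\widetilde\rho$ to $H_0$. Then $W_0$ is invertible, and $R_1=U_1\widetilde\rho(\cdot)W_1$. The operator $V|J|^{-1/2}$ is surjective with kernel $\mathcal N$. Therefore $U_1=U_0G$, and $U_0$ is invertible. This gives $\V U_1^*\eta\V\leq\sqrt\gamma\V U_0^*\eta\V$, while (\ref{eq:graphs}) gives $\V W_1\xi\V\leq\sqrt\gamma\V W_0\xi\V$. We have proved (i).

For (ii), note that $\V V\zeta\V\leq\V h^{1/2}\zeta\V$, so $V=V'h^{1/2}$ for some contraction $V'$. On $H_0$ we have $h\geq1/2$, and we define $\Delta=(Jh^{-1})^{1/2}$ on that space. Then
\begin{equation*}
\Delta^{-1}W_0\xi=E_0h^{1/2}W\xi,\qquad\Delta U_0^*\eta=E_0V'^*\eta.
\end{equation*}
Call the norms of these two vectors $a$ and $b$. Since $\V h^{1/2}W\xi\V=1$, $\V V'^*\eta\V\leq 1$ and $R_1(x)=V'E_1\widetilde\rho(x)h^{1/2}W$, we obtain
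\begin{equation*}
|\la R_1(x)\xi,\eta\ra|\leq\sqrt{(1-a^2)(1-b^2)}\leq1-ab.\qedhere
\end{equation*}
\end{proof}

We can now prove the localization result. Informally, when a complete isomorphism of small distortion is viewed in one irreducible representation, it sees little more than one irreducible representation of its domain.

\begin{lemma}\label{lem:local}
Let $S:A\rightarrow B$ be a complete isomorphism of unital $C^*$-algebras with $\V S\V_{cb}\leq1$ and $\V S^{-1}\V_{cb}\leq\lambda$, where $1<\lambda<\sqrt2$. Set
\begin{equation}\label{eq:delta}
\gamma=\sqrt{2-2\lambda^{-2}},\qquad\delta=\frac{\gamma}{1+\gamma}<\frac12.
\end{equation}
For every irreducible representation $(\sigma,K)$ of $B$ there is an irreducible representation $\rho$ of $A$ such that
\begin{equation*}
\V\sigma(S(x))\V\leq\delta\V x\V\quad\textrm{for all }x\in\ker\rho.
\end{equation*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:RR}, we may apply Lemma \ref{lem:split} to $R=\sigma S$. Suppose that unit vectors $\xi,\eta\in K$ satisfy
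\begin{equation}\label{eq:balanced}
\V W_0\xi\V\,\V U_0^*\eta\V\leq\V\Delta^{-1}W_0\xi\V\,\V\Delta U_0^*\eta\V,
\end{equation}
and let $r$ denote the left-hand side. By (i) and (ii), every contraction $x\in A$ satisfies
\begin{equation}\label{eq:junk}
|\la R_1(x)\xi,\eta\ra|\leq\min(\gamma r,1-r)\leq\delta.
\end{equation}

We show that $\rho$ is irreducible. If not, there are a number $c>0$ and a decomposition $H_0=L\oplus L^\perp$ into non-zero subspaces, invariant under $\rho(A)$ and $\Delta$, such that $\Delta\leq c$ on $L$ and $\Delta\geq c$ on $L^\perp$. Indeed, if $\Delta$ is not scalar we take spectral subspaces of $\Delta$, and if it is scalar we take any non-trivial reducing subspace for $\rho$.

Since $W_0$ and $U_0$ are invertible, we can choose unit vectors $\xi,\eta$ with $W_0\xi\in L$ and $U_0^*\eta\in L^\perp$. Then (\ref{eq:balanced}) holds, and $\la U_0\rho(x)W_0\xi,\eta\ra=0$ for all $x\in A$. By (\ref{eq:junk}), it follows that
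\begin{equation*}
|\la\sigma(y)\xi,\eta\ra|\leq\delta\V S^{-1}(y)\V\leq\delta\lambda\V y\V\quad\textrm{for all }y\in B.
\end{equation*}
Since $\delta\lambda<1$ and $\sigma$ is irreducible, this contradicts Kaplansky's density theorem.

So $\rho$ is irreducible and $\Delta$ is scalar. Then (\ref{eq:balanced}) holds for all unit vectors, and (\ref{eq:junk}) gives $\V R_1\V\leq\delta$. Finally, $R=R_1$ on $\ker\rho$.
\end{proof}

The remaining two lemmas concern the free group $\F$ on countably many generators $a_1,a_2,\dots$. Let $(\varepsilon_g)_{g\in\F}$ be the standard basis of $\ell^2(\F)$ and let $g\mapsto u_g$ be the left regular representation. We write $Q=C_r^*(\F)$, and $\tau$ for its canonical trace. The next estimate is essentially due to Haagerup and Pisier \cite{HP}.

\begin{lemma}\label{lem:HP}
Let $C$ be a nuclear $C^*$-algebra, and let $\alpha:Q\rightarrow C$ and $\beta:C\rightarrow Q$ be completely bounded. Then for every $n\in\N$,
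\begin{equation*}
\Big|\sum_{i=1}^n\tau\big(u_{a_i}^*\,\beta\alpha(u_{a_i})\big)\Big|\leq2\sqrt n\,\V\alpha\V_{cb}\V\beta\V_{cb}.
\end{equation*}
\end{lemma}
\begin{proof}
The identity of $C$ is a point-norm limit of maps which factor through matrix algebras by complete contractions. So we may assume that $C=M_k$. Extending $\alpha$, we obtain an extension $\Lambda:B(\ell^2(\F))\rightarrow Q$ of $\beta\alpha$ with $\V\Lambda\V_{cb}\leq\V\alpha\V_{cb}\V\beta\V_{cb}$.

Let $P_i^{\pm}$ be the projection onto the span of the reduced words which begin with $a_i^{\pm1}$. Write $u_{a_i}=b_i+c_i$, where $b_i=P_i^+u_{a_i}$. Then $b_ib_i^*=P_i^+$ and $c_i^*c_i=P_i^-$. Hence the row $(b_i)$ and the column $(c_i)$ are contractions, and so
\begin{equation*}
\sum_{i=1}^n\tau(\Lambda(b_i)\Lambda(b_i)^*)\leq\V\Lambda\V_{cb}^2,\qquad\sum_{i=1}^n\tau(\Lambda(c_i)^*\Lambda(c_i))\leq\V\Lambda\V_{cb}^2.
\end{equation*}
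The Cauchy--Schwarz inequality for $\tau$ finishes the proof.
\end{proof}

Our last lemma is contained in \cite{PS}. We give a short proof of the part that we need.

\begin{lemma}\label{lem:PS}
There are unitary representations $\pi_z$ of $\F$ on $\ell^2(\F)$, $0\leq z<1$, such that
\begin{enumerate}
\item[\textup{(i)}] $\pi_0(g)=u_g$, and $\pi_z(g)-u_g$ has finitely many non-zero matrix entries for every $g$ and $z$;
\item[\textup{(ii)}] $\la\pi_z(a_i)\varepsilon_e,\varepsilon_e\ra=z$ for every $i$;
\item[\textup{(iii)}] $\sup_{g\in\F}\V\pi_z(g)-\pi_{z'}(g)\V\rightarrow0$ as $z'\rightarrow z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=\sqrt{1-z^2}$. For $x\neq e$, let $\bar x$ be the reduced word $x$ with its last letter deleted. Define
\begin{equation*}
\xi_e=\varepsilon_e,\qquad\xi_x=z\xi_{\bar x}+s\varepsilon_x.
\end{equation*}
These vectors span the finitely supported functions on $\F$, and $\la\xi_x,\xi_y\ra=z^{|x^{-1}y|}$ (with $0^0=1$). So $\pi_z(g)\xi_x=\xi_{gx}$ defines a unitary representation. Clearly $\pi_0(g)=u_g$, and (ii) holds.

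Fix $g\neq e$, let $e=x_0,x_1,\dots,x_n=g$ be its initial segments, and put $y_l=g^{-1}x_l$. Thus $y_0,\dots,y_n$ is the geodesic from $g^{-1}$ to $e$. We use the formula $\varepsilon_y=s^{-1}(\xi_y-z\xi_{\bar y})$, valid for $y\neq e$. If $y$ is not on this geodesic, then $\overline{gy}=g\bar y$, so $\pi_z(g)\varepsilon_y=\varepsilon_{gy}$. On the geodesic we have $\bar y_l=y_{l+1}$ for $l<n$, and therefore
\begin{equation*}
\pi_z(g)\varepsilon_{y_n}=\xi_{x_n},\qquad\pi_z(g)\varepsilon_{y_l}=s\xi_{x_l}-z\varepsilon_{x_{l+1}}\quad(l<n).
\end{equation*}
It follows that $\pi_z(g)u_g^*$ is the identity on the orthogonal complement of $\mathrm{span}\{\varepsilon_{x_0},\dots,\varepsilon_{x_n}\}$. On that span it equals
\begin{equation*}
\mathrm{diag}(1,s,\dots,s)\,(1-zN)^{-1}\,\mathrm{diag}(s,\dots,s,1)-zN^*,
\end{equation*}
where $N\varepsilon_{x_l}=\varepsilon_{x_{l-1}}$ for $l\geq1$ and $N\varepsilon_{x_0}=0$. This proves (i). Since $\V N\V\leq1$, the last expression is norm continuous in $z\in[0,1)$, uniformly in $n$. This proves (iii).
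\end{proof}

\section{The examples}
Let $E=Q+K(\ell^2(\F))$. This separable unital $C^*$-algebra is exact, because it is contained in the uniform Roe algebra of $\F$, which is nuclear \cite[Section 5.1]{BO}. By Kirchberg's embedding theorem \cite[Theorem 2.8]{KP}, we may regard $E$ as a unital subalgebra of the Cuntz algebra $\Ot$. Set
\begin{equation*}
D=\Ot\otimes Q.
\end{equation*}
Both $\Ot$ and $Q$ are simple and exact (see \cite{PaS} for the simplicity of $Q$), so $D$ is simple and exact as well. Let $\omega$ be a state on $\Ot$ which extends the vector state of $\varepsilon_e$ on $E$. We write
\begin{equation*}
\Omega=\omega\otimes id:D\rightarrow Q
\end{equation*}
for the corresponding slice map, which is a complete contraction.

\begin{proposition}\label{prop:theta}
There are injective unital $*$-homomorphisms $\theta_z:Q\rightarrow D$, $0\leq z<1$, such that
\begin{enumerate}
\item[\textup{(i)}] $\theta_0(Q)\subset\Ot\otimes1$;
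\item[\textup{(ii)}] $\Omega(\theta_z(u_{a_i}))=zu_{a_i}$ for every $i$;
\item[\textup{(iii)}] $z\mapsto\theta_z$ is continuous for the $cb$-norm.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Fell's absorption principle twice. Define unitaries $v$ and $w_z$ on $\ell^2(\F)\otimes\ell^2(\F)$ by
\begin{equation*}
v(\varepsilon_x\otimes\xi)=\varepsilon_x\otimes u_x\xi,\qquad w_z(\xi\otimes\varepsilon_x)=\pi_z(x)\xi\otimes\varepsilon_x,
\end{equation*}
and let $\theta_z(q)=v^*w_z(1\otimes q)w_z^*v$ for $q\in Q$. This is an injective unital $*$-homomorphism. Since $\V w_z-w_{z'}\V=\sup_g\V\pi_z(g)-\pi_{z'}(g)\V$, Lemma \ref{lem:PS}(iii) gives (iii). Moreover,
\begin{equation*}
\theta_z(u_g)=v^*(\pi_z(g)\otimes u_g)v=u_g\otimes1+v^*\big((\pi_z(g)-u_g)\otimes u_g\big)v.
\end{equation*}
For a matrix unit $e_{xy}$ we have $v^*(e_{xy}\otimes u_g)v=e_{xy}\otimes u_{x^{-1}gy}$. So by Lemma \ref{lem:PS}(i), $\theta_z(Q)\subset E\otimes Q\subset D$ and $\theta_0(q)=q\otimes1$. Finally, $v$ is the identity on $\varepsilon_e\otimes\ell^2(\F)$, so $\Omega(\theta_z(u_g))=\la\pi_z(g)\varepsilon_e,\varepsilon_e\ra u_g$. Now (ii) follows from Lemma \ref{lem:PS}(ii).
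\end{proof}

Let $\NN=\N\cup\{\infty\}$ be the one-point compactification of $\N$.

\begin{definition}
For a unital inclusion of $C^*$-algebras $Q'\subset D'$, let
\begin{equation*}
\mathcal A(Q',D')=\{f\in C(\NN,D'):f(\infty)\in Q'\}.
\end{equation*}
For $0\leq z<1$, let $A_z=\mathcal A(\theta_z(Q),D)$.
\end{definition}

Each $A_z$ is separable and unital. It is exact, being a subalgebra of $C(\NN)\otimes D$.

The center of $\mathcal A(Q',D')$ contains $C(\NN)$. So for every irreducible representation $\rho$ of $\mathcal A(Q',D')$ there is a point $p\in\NN$ such that $\rho(f)=0$ whenever $f(p)=0$. The fibres of $A_z$ are simple, so its primitive ideals are exactly the kernels of the point evaluations, and its primitive ideal space is $\NN$. For $p\in\N$, we write $\chi_p$ for the central projection supported at $p$.

\begin{proposition}\label{prop:cont}
For $0\leq z,z'<1$ there is a complete isomorphism $T_{z,z'}:A_z\rightarrow A_{z'}$, with inverse $T_{z',z}$, such that as maps into $C(\NN,D)$,
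\begin{equation*}
\V T_{z,z'}-id\V_{cb}\leq\V\theta_z-\theta_{z'}\V_{cb}.
\end{equation*}
In particular, the function $z\mapsto d_{cb}(A_0,A_z)$ is finite and continuous on $[0,1)$.
\end{proposition}
\begin{proof}
Given $f\in A_z$, let $q=\theta_z^{-1}(f(\infty))$ and define
\begin{equation*}
T_{z,z'}(f)(p)=f(p)+\theta_{z'}(q)-\theta_z(q),\qquad p\in\NN.
\end{equation*}
The map $f\mapsto q$ is a $*$-homomorphism, and the first assertion follows. Hence $d_{cb}(A_z,A_{z'})\leq(1+\V\theta_z-\theta_{z'}\V_{cb})^2$. Since $\log d_{cb}$ satisfies the triangle inequality, continuity follows from Proposition \ref{prop:theta}(iii).
\end{proof}

\section{Irreducible Representations and $d_{cb}$}
The fibres of $A_0$ are glued together along a nuclear subalgebra of $D$. We now show that this keeps $A_0$ at a positive distance from $A_z$ for $z>0$.

\begin{theorem}\label{thm:lower}
Let $Q'\subset C\subset D'$ be unital inclusions of $C^*$-algebras with $C$ nuclear, and let $A=\mathcal A(Q',D')$. Then
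\begin{equation*}
d_{cb}(A,A_z)\geq\sqrt{1+z^2/2}\qquad(0\leq z<1).
\end{equation*}
If $z\geq1/\sqrt2$, then $d_{cb}(A,A_z)\geq\sqrt2$.
\end{theorem}
\begin{proof}
We may assume that $d_{cb}(A,A_z)<\sqrt2$. Fix $\lambda$ with $d_{cb}(A,A_z)<\lambda<\sqrt2$, and choose a complete isomorphism $S:A\rightarrow A_z$ with $\V S\V_{cb}\leq1$ and $\V S^{-1}\V_{cb}\leq\lambda$. Let $\gamma$ and $\delta$ be as in (\ref{eq:delta}). We will prove that
\begin{equation}\label{eq:goal}
z\leq\lambda\delta.
\end{equation}

We first match the fibres. For each $m\in\NN$, choose an irreducible representation of the fibre of $A_z$ at $m$. It is isometric on that fibre, by simplicity. So Lemma \ref{lem:local} provides a point $p(m)\in\NN$ such that
\begin{equation}\label{eq:match}
\V S(f)(m)\V\leq\delta\V f\V\quad\textrm{for all }f\in A\textrm{ with }f(p(m))=0.
\end{equation}
Every $p\in\N$ is of the form $p(m)$. Otherwise (\ref{eq:match}) would give $\V S(\chi_p)\V\leq\delta<1/\lambda$, which is impossible. It follows that all but at most one $p\in\N$ are of the form $p(m)$ with $m$ finite.

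For $q\in Q$, regard $\theta_z(q)$ as a constant function in $A_z$, and define
\begin{equation*}
\alpha:Q\rightarrow C,\qquad\alpha(q)=S^{-1}(\theta_z(q))(\infty).
\end{equation*}
Then $\V\alpha\V_{cb}\leq\lambda$. Let $f_i=S^{-1}(\theta_z(u_{a_i}))$, so that $\V f_i\V\leq\lambda$ and $f_i(\infty)=\alpha(u_{a_i})$.

Fix $n\in\N$. By the previous paragraph we can choose $m\in\N$ for which $p=p(m)$ is finite and so large that
\begin{equation}\label{eq:far}
\V f_i(p)-\alpha(u_{a_i})\V\leq1/n\qquad(i=1,\dots,n).
\end{equation}
For $c\in C$, let $\chi_pc\in A$ be the function with value $c$ at $p$ and $0$ elsewhere. Define a complete contraction
\begin{equation*}
\beta:C\rightarrow Q,\qquad\beta(c)=\Omega\big(S(\chi_pc)(m)\big).
\end{equation*}
By Proposition \ref{prop:theta}(ii),
\begin{equation*}
zu_{a_i}=\Omega\big(S(f_i)(m)\big)=\Omega\big(S(\chi_pf_i)(m)\big)+\Omega\big(S((1-\chi_p)f_i)(m)\big).
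\end{equation*}
By (\ref{eq:far}), the first term on the right is within $1/n$ of $\beta\alpha(u_{a_i})$. By (\ref{eq:match}), the second term has norm at most $\lambda\delta$. Multiply by $u_{a_i}^*$, apply $\tau$, and sum over $i\leq n$. Lemma \ref{lem:HP} gives
\begin{equation*}
nz\leq2\lambda\sqrt n+1+n\lambda\delta.
\end{equation*}
Dividing by $n$ and letting $n\rightarrow\infty$, we obtain (\ref{eq:goal}).

From (\ref{eq:goal}) we get $z\leq\lambda\gamma=\sqrt{2\lambda^2-2}$, that is, $\lambda^2\geq1+z^2/2$. Letting $\lambda$ decrease to $d_{cb}(A,A_z)$ proves the first assertion. We also get $z<\lambda/2<1/\sqrt2$. So our initial assumption fails when $z\geq1/\sqrt2$, which proves the second.
\end{proof}

\begin{theorem}\label{thm:main}
The separable, unital, exact $C^*$-algebras $A_z$ have the following properties.
\begin{enumerate}
\item[\textup{(i)}] $A_z\not\cong A_0$ for every $z>0$, while $d_{cb}(A_0,A_z)\rightarrow1$ as $z\rightarrow0$.
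\item[\textup{(ii)}] For every $\lambda\in[1,\sqrt2]$ there is a $z\in[0,1/\sqrt2]$ with $d_{cb}(A_0,A_z)=\lambda$.
\item[\textup{(iii)}] For every $\epsilon>0$, the $A_z$ with $d_{cb}(A_0,A_z)<1+\epsilon$ fall into continuum many isomorphism classes.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:theta}(i), Theorem \ref{thm:lower} applies to $A=A_0$ with $C=\Ot\otimes1$. Together with Proposition \ref{prop:cont}, this gives (i). The continuous function $z\mapsto d_{cb}(A_0,A_z)$ equals $1$ at $0$ and is at least $\sqrt2$ at $1/\sqrt2$, which gives (ii). Isomorphic $C^*$-algebras have the same distance to $A_0$, so (iii) follows from (ii).
\end{proof}

Johnson \cite{Johnson77} initiated the study of Banach algebras whose isomorphism class is unchanged by small perturbations of the multiplication. The algebra $A_0$ fails to have this property, even for perturbations that are small in the completely bounded sense.

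\begin{corollary}\label{cor:mult}
For every $\epsilon>0$ there is an associative multiplication on $A_0$, within $\epsilon$ of the given one in the $cb$-norm for bilinear maps, for which $A_0$ is algebra isomorphic to a $C^*$-algebra but not to the original $A_0$.
\end{corollary}
\begin{proof}
Let $T=T_{0,z}$ and $x\circ y=T^{-1}(T(x)T(y))$. By Proposition \ref{prop:cont}, this multiplication converges to the given one in $cb$-norm as $z\rightarrow0$. The resulting algebra is isomorphic to $A_z$. By Gardner's theorem \cite{Gardner}, $C^*$-algebras that are isomorphic as algebras are $*$-isomorphic. So Theorem \ref{thm:main}(i) applies.
\end{proof}

Finally, we use the direct sum device of \cite[Section 3]{RR} to reach distance exactly $1$.

\begin{corollary}\label{cor:one}
There are separable exact $C^*$-algebras $A$ and $B$ with $d_{cb}(A,B)=1$ which are not linearly isometric.
\end{corollary}
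\begin{proof}
Let $Z=\{0\}\cup\{1/j:j\geq2\}$, and form the $c_0$-sums
\begin{equation*}
A=\bigoplus_{z\in Z}A_z,\qquad B=\bigoplus_{z\in Z\setminus\{0\}}A_z.
\end{equation*}
For $k\geq2$, consider the bijection $Z\rightarrow Z\setminus\{0\}$ which sends $0$ to $1/k$, sends $1/j$ to $1/(j+1)$ for $j\geq k$, and fixes the other points. Take the direct sum of the corresponding maps $T_{z,z'}$. As $k\rightarrow\infty$, the $cb$-norms of this map and of its inverse tend to $1$. Hence $d_{cb}(A,B)=1$.

Suppose that $A$ and $B$ are isometric. Then there is a Jordan $*$-isomorphism $\Psi:A\rightarrow B$ \cite{Kadison,PatSin}. Closed Jordan ideals of a $C^*$-algebra are two-sided ideals \cite{CY}, and the primitive ideals of $A$ and $B$ are their maximal closed ideals. So $\Psi$ induces a homeomorphism of the primitive ideal spaces, which are disjoint unions of copies of $\NN$, together with Jordan $*$-isomorphisms of the fibres. Since the fibres are simple, each of these maps is either multiplicative or anti-multiplicative \cite{Herstein}.

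The limit point belonging to $A_0$ is sent to the limit point belonging to some $A_z$ with $z>0$. Choose an infinite set $I$ of isolated points belonging to $A_0$ such that its image belongs to $A_z$ and the fibre maps over $I$ are all of the same kind. The quotients of $A$ and $B$ corresponding to the closures of $I$ and of its image are isomorphic to $A_0$ and $A_z$, respectively. Hence $A_z$ is $*$-isomorphic to $A_0$ or to $A_0^{op}$. But $\Ot^{op}$ is nuclear, so Theorem \ref{thm:lower} applies to both $A_0$ and $A_0^{op}$. This is a contradiction.
\end{proof}

\section{Questions and Remarks}
The number $\sqrt2$ in Theorem \ref{thm:main} comes from Lemma \ref{lem:local}, and that lemma cannot be pushed further.

\begin{remark}
Let $s_1,s_2$ be the generators of $\Ot$, and define $S:\Ot\oplus\Ot\rightarrow\Ot$ by $S(x,y)=(xs_1^*+ys_2^*)/\sqrt2$. Then $S$ is bijective, $\V S\V_{cb}\leq1$ and $\V S^{-1}\V_{cb}\leq\sqrt2$. Every irreducible representation of the domain vanishes on one summand. In every representation of $\Ot$, the restriction of $S$ to that summand has norm $1/\sqrt2>1/2$.
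\end{remark}

Our argument therefore says nothing about larger distances.

\begin{question}
Is every $\lambda>\sqrt2$ the $cb$-distance between two separable $C^*$-algebras?
\end{question}

The fibre $D$ is infinite, as it contains $\Ot$ unitally. The proof of Theorem \ref{thm:lower} uses a nuclear algebra containing a copy of $Q$, and such an algebra cannot have a trace that is non-zero on that copy.

\begin{question}
Does \textup{(\ref{eq:stable})} fail for some separable $C^*$-algebra with a faithful tracial state?
\end{question}

Corollary \ref{cor:one} also gives non-isometric separable $C^*$-algebras whose classical Banach--Mazur distance is $1$. Our lower bound, however, depends on the matrix norms in both Lemma \ref{lem:local} and Lemma \ref{lem:HP}.

\begin{question}
Is the classical Banach--Mazur distance between $A_0$ and $A_z$ greater than $1$ for $z>0$?
\end{question}

\begin{thebibliography}{99}
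\bibitem{Amir} D. Amir, On isomorphisms of continuous function spaces, \emph{Israel J. Math.} 3 (1965), 205--210.
\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.
\bibitem{BOT} M. Burger, N. Ozawa and A. Thom, On Ulam stability, \emph{Israel J. Math.} 193 (2013), 109--129.
\bibitem{Cambern} M. Cambern, On isomorphisms with small bound, \emph{Proc. Amer. Math. Soc.} 18 (1967), 1062--1066.
\bibitem{CC} M.-D. Choi and E. Christensen, Completely order isomorphic and close $C^*$-algebras need not be $*$-isomorphic, \emph{Bull. London Math. Soc.} 15 (1983), 604--610.
\bibitem{CSSWW} E. Christensen, A. M. Sinclair, R. R. Smith, S. A. White and W. Winter, Perturbations of nuclear $C^*$-algebras, \emph{Acta Math.} 208 (2012), 93--150.
\bibitem{CY} P. Civin and B. Yood, Lie and Jordan structures in Banach algebras, \emph{Pacific J. Math.} 15 (1965), 775--797.
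\bibitem{Eckhardt} C. Eckhardt, Some results on $\mathcal{OL}_\infty$ structure of nuclear, quasidiagonal $C^*$-algebras, arXiv preprint, September 2008.
\bibitem{Gardner} L. T. Gardner, On isomorphisms of $C^*$-algebras, \emph{Amer. J. Math.} 87 (1965), 384--396.
\bibitem{HP} U. Haagerup and G. Pisier, Bounded linear operators between $C^*$-algebras, \emph{Duke Math. J.} 71 (1993), 889--925.
\bibitem{Herstein} I. N. Herstein, Jordan homomorphisms, \emph{Trans. Amer. Math. Soc.} 81 (1956), 331--341.
\bibitem{Johnson77} B. E. Johnson, Perturbations of Banach algebras, \emph{Proc. London Math. Soc.} (3) 34 (1977), 439--458.
\bibitem{Johnson82} B. E. Johnson, A counterexample in the perturbation theory of $C^*$-algebras, \emph{Canad. Math. Bull.} 25 (1982), 311--316.
\bibitem{Kadison} R. V. Kadison, Isometries of operator algebras, \emph{Ann. of Math.} 54 (1951), 325--338.
\bibitem{KP} E. Kirchberg and N. C. Phillips, Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal O_2$, \emph{J. Reine Angew. Math.} 525 (2000), 17--53.
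\bibitem{OpenAI} OpenAI, Close separable $C^*$-algebras without spatial conjugacy, preprint, October 2026, github.com/openai/math.
\bibitem{PaS} W. L. Paschke and N. Salinas, $C^*$-algebras associated with free products of groups, \emph{Pacific J. Math.} 82 (1979), 211--221.
\bibitem{PatSin} A. L. T. Paterson and A. M. Sinclair, Characterisation of isometries between $C^*$-algebras, \emph{J. London Math. Soc.} (2) 5 (1972), 755--761.
\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.
\bibitem{Pisier07} G. Pisier, Simultaneous similarity, bounded generation and amenability, \emph{Tohoku Math. J.} 59 (2007), 79--99.
\bibitem{PS} T. Pytlik and R. Szwarc, An analytic family of uniformly bounded representations of free groups, \emph{Acta Math.} 157 (1986), 287--309.
\bibitem{RR} \'E. Ricard and J. Roydor, A noncommutative Amir--Cambern theorem for von Neumann algebras and nuclear $C^*$-algebras, \emph{J. Funct. Anal.} 267 (2014), 1121--1136; arXiv:1108.1970.
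\end{thebibliography}

\end{document}
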